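# Primordial regular black holes as all the dark matter: evaporation limits for arbitrary values of the regularizing parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular primordial black holes (PBHs) may make up all the dark matter (DM) over a wider mass range than Schwarzschild PBHs. For the Simpson-Visser (SV), Peltola-Kunstatter (PK) and D'Ambrosio-Rovelli (DR) space-times, this has been found numerically at selected values of the regularizing parameter $\ell$. We prove that for SV and DR black holes of fixed mass, the emission in every photon and massless fermion mode decreases strictly with $\ell$, at every energy. Evaporation limits based on these particles therefore weaken monotonically, whatever the dataset or mass function. No such pointwise statement holds for PK. For all three metrics we bound the greybody factors in closed form. We also show that near extremality the photon power scales as $T^{5+\sqrt{17}}$ (SV), $T^{5+\sqrt{33}}$ (DR) and $T^2$ (PK). The lower edge of the asteroid mass window, previously placed at a few times $10^{16}$ g, falls to at most $2\times10^{12}$ g for SV holes with $\ell/r_H=100$ when primary photons are counted. Requiring the combined photon and $e^\pm$ power to be below the rest energy per $10^{28}$ s still allows $1.2\times10^{14}$ g.

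## I. Introduction

Black holes connect two open problems: the fate of singularities in quantum gravity and the nature of DM. Schwarzschild PBHs can be all of the DM in the asteroid mass window, $10^{17}\,{\rm g}\lesssim M\lesssim10^{23}\,{\rm g}$, whose lower edge is set by Hawking evaporation [1]. If the singularity is resolved, the evaporation changes and the edge moves.

Calzà, Pedrotti and Vagnozzi [2,3] studied this effect systematically. In Ref. [3] they computed primary photon spectra for the SV, PK and DR metrics at $\ell/r_H=0.3$, $0.6$ and $0.9$. The limits on the DM fraction $f_{\rm pbh}$ weakened, and the edge moved to about $3\times10^{16}$ g. With Yuan, they later found a hotter regular black hole for which the limits tighten, and noted that the limits disappear at exact extremality [4].

A recent account quotes $10^{16}$ g as the lower edge for regular PBHs, and the tabulated greybody factors it uses stop at $\ell/2M=0.99$ [5]. Lütfüoğlu computed SV emission up to $\ell/2M=0.995$ and observed monotonic suppression [6]; see Ref. [7] for holonomy-corrected holes. Kováčik obtained low-frequency greybody exponents for exactly extremal *tr*-symmetric metrics by matched asymptotics [8]. Lighter DM candidates have also been discussed using other metrics, remnants or memory burden [9–11].

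Two questions remain for the metrics of Ref. [3]. Does a larger $\ell$ always weaken the limits? A lower temperature does not settle this, because greybody factors can increase. And how fast does the edge fall as extremality is approached? We address both analytically. Among our tools, Lemma 1 is a form of Visser's scattering bound [12], and Lemma 2 is a monotonicity argument in the tradition of Hartman and of Lorch and Szegő [13]. The new results are Theorems 1–3 and the limits that follow from them.

The space-times are introduced in Sec. II. Greybody factors, spectra and constraints are treated in Secs. III A–C. We discuss the resulting window in Sec. IV and conclude in Sec. V. Two appendices contain the technical estimates. We set $G=c=\hbar=1$.

## II. Regular black holes

In terms of the areal radius $\rho$, the metrics read

$$ds^2=-\mathfrak f\,dt^2+\frac{d\rho^2}{\mathfrak f\,(1-\mathfrak g)}+\rho^2d\Omega^2 .$$

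Photons and massless fermions see only the function $W=\sqrt{\mathfrak f}/\rho$ of the tortoise coordinate $y$, where $dy=d\rho/(\mathfrak f\sqrt{1-\mathfrak g})$. A prime denotes $d/dy$. Lengths are in units of the areal horizon radius $\rho_H$ unless stated otherwise. We write $\beta=1/T$ and

$$\delta=T/T_{\rm Sch},\qquad T_{\rm Sch}=1/8\pi M .$$

In each case $W$ vanishes at both ends and has a single maximum $W_c$, which separates an inner wing from an outer wing. We will use the following property.

**(C)** On each wing, $|W'|/(W_c^2-W^2)^{3/2}$ increases strictly towards the peak.

### A. Simpson-Visser and D'Ambrosio-Rovelli space-times

Here $\mathfrak f=1-2M/\rho$ and $\mathfrak g=(\ell/\rho)^\alpha$, with $\alpha=2$ for SV [14] and $\alpha=1$ for DR [15]. Let $u=2M/\rho$ and $s=(\ell/2M)^\alpha<1$. Then

$$W=u\sqrt{1-u},\qquad W^2dy=-\frac{du}{N},\qquad N=\sqrt{1-su^\alpha}. \tag{1}$$

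We have $\delta=N(1)=\sqrt{1-s}$ and $\beta=4\pi/\delta$. The radius used in Ref. [3] is $r_H=\sqrt{4M^2-\ell^2}$.

More generally, we call a smooth positive function $N$ on $[0,1]$ *admissible* if

$$N(0)=1,\qquad 0\le-\partial_u\ln N\le\frac1{2(1-u)} .$$

The SV and DR functions are admissible, and every admissible $N$ satisfies (C). To see this, note that $W_c^2-W^2=(u-\tfrac23)^2(u+\tfrac13)$. The quantity in (C) is then proportional to

$$\frac{N u^2\sqrt{1-u}}{(u-\frac23)^2(u+\frac13)^{3/2}},$$

whose logarithmic $u$-derivative is

$$\partial_u\ln N-\frac1{2(1-u)}+\frac{2}{\frac23-u}+\frac2u-\frac{3}{2(u+\frac13)} .$$

For $u<2/3$, the first three terms have a positive sum, and so do the last two. For $u>2/3$, the third term outweighs $2/u$ and the others are nonpositive.

### B. Peltola-Kunstatter space-time

Here $\mathfrak f=\sqrt{1-\ell^2/\rho^2}-2M/\rho$ and $\mathfrak g=\ell^2/\rho^2$ [16]. One finds $r_H=2M$, $\rho_H=\sqrt{4M^2+\ell^2}$, $\beta=4\pi$ and $\delta=2M/\rho_H$. The cold limit $\ell/M\to\infty$ plays the role of extremality. Setting $\rho=\ell/\sin\theta$, with $0<\theta<\theta_H<\pi/2$, gives

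$$W^2=\frac{\sin^2\theta\,\sin(\theta_H-\theta)}{\sin^3\theta_H},\qquad W^2dy=-\frac{d\theta}{\sin\theta_H}. \tag{2}$$

Write $W^2=W_c^2e^{-\Phi(\theta)}$. Property (C) follows if $W''(W_c^2-W^2)+3WW'^2>0$ away from the peak. By Eq. (2), this expression is a positive multiple of

$$\tfrac32\Phi_\theta^2-(1-e^{-\Phi})\Phi_{\theta\theta}. \tag{3}$$

The function $-\ln\sin\theta$ is strictly convex and self-concordant, meaning that it obeys $|\Phi_{\theta\theta\theta}|\le2\Phi_{\theta\theta}^{3/2}$. Sums preserve this property, so $\Phi$ has it too. For such a function with minimum zero, $\Phi\le-\nu-\ln(1-\nu)$ whenever $\nu=|\Phi_\theta|/\sqrt{\Phi_{\theta\theta}}<1$ [17]. Hence $e^{-\Phi}\ge(1-\nu)e^\nu\ge1-\nu^2$. The inequality $1-e^{-\Phi}\le\nu^2$ is trivial for $\nu\ge1$, so (3) is positive away from the peak.

## III. Methodology

### A. Greybody factors

The radial equations for minimally coupled test fields [9] can be written as

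$$\psi'=a\chi,\qquad \chi'=-b\psi,\qquad ab=\omega^2-U^2,\qquad U=\lambda W .$$

- For photons, $a=1$, $b=\omega^2-U^2$ and $\lambda=\sqrt{l(l+1)}$.
- For massless fermions, $a=\omega+U$, $b=\omega-U$ and $\lambda=j+\tfrac12$.

Let $\psi_L$ and $\psi_R$ be the solutions that are pure travelling waves at the horizon and at infinity, respectively. Define $m_L=\chi_L/\psi_L$ and $m_R=-\chi_R/\psi_R$, each tending to $i\sqrt{b/a}$ at its own end. Writing $m=p+in$, the function $m_L$ obeys

$$m'=-b-am^2,\qquad p'=-b+a(n^2-p^2),\qquad n'=-2apn . \tag{4}$$

The function $m_R$ obeys the same equation in $-y$. Statements about $m_L$ on the inner wing therefore carry over to $m_R$ on the outer wing.

Normalize the conserved currents by $n|\psi|^2=1$, and let $\mathcal W=\chi_L\psi_R-\psi_L\chi_R$. At any point $y$, the greybody factor is

$$\Gamma=\frac4{|\mathcal W|^2}=\frac{4n_Ln_R}{|m_L+m_R|^2}. \tag{5}$$

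Where $U<\omega$, define

$$k=\sqrt{ab},\qquad h=\sqrt{b/a},\qquad \zeta=\frac{m-ih}{m+ih},\qquad \eta=\ln\frac{h|_{U=0}}{h}.$$

Thus $\eta=\ln(\omega/k)$ for photons and $\eta={\rm artanh}(U/\omega)$ for fermions.

**Lemma 1.** On the part of the inner wing where $U<\omega$, we have $|\zeta_L|\le\tanh(\eta/2)$.

*Proof.* Equation (4) gives

$$\zeta'=-2ik\zeta+\tfrac12\eta'(1-\zeta^2). \tag{6}$$

Hence $({\rm artanh}|\zeta|)'\le\eta'/2$, and both $\zeta$ and $\eta$ vanish at the horizon. ∎

**Lemma 2.** Assume (C) and $\omega\le\lambda W_c$, and let $y_1\le y_2$ be the points where $U=\omega$. Then $p_L\ge0$ for $y\le y_2$, and $p_R\ge0$ for $y\ge y_1$.

*Proof.* For $y<y_1$, set

$$X=\frac pn,\qquad Z=\frac{|m|^2+h^2}{2hn}\ge1,\qquad \sigma=\frac{\eta'}{2k}.$$

Equation (4) gives

$$X'=\frac{a|m|^2-b}{n},\qquad Z'=\sigma X' . \tag{7}$$

For photons $\sigma=UU'/2k^3$, and for fermions $\sigma=\omega U'/2k^3$. Both increase strictly. This follows from (C), because $(W_c^2-W^2)/(\omega^2/\lambda^2-W^2)$ is nondecreasing in $W$.

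Consider the solution with $m=ih$ at some $y_0<y_1$. At that point $X=X'=0$, $X''=2k\eta'>0$ and $Z=1$. Suppose $X$ next vanished at $y_*<y_1$. Since $(Z-\sigma X)'=-\sigma'X$, we would have

$$Z(y_*)=1-\int_{y_0}^{y_*}X\,d\sigma<1,$$

which is impossible. So this solution has $p>0$ on $(y_0,y_1)$.

The flow (4) preserves hyperbolic distance in the upper half-plane, so this solution converges to $m_L$ as $y_0\to-\infty$. Thus $p_L\ge0$ up to $y_1$. On $[y_1,y_2]$ we have $b\le0$, so $p'>0$ wherever $p=0$. ∎

**Variation of the metric.** By Eq. (1), changing $N$ stretches the barrier without changing its height at any $u$. Take a family $N_\epsilon=N_1^{1-\epsilon}N_2^{\epsilon}$ of admissible functions, and put $w=\ln(N_1/N_2)$. Let a dot denote $\partial_\epsilon$ at fixed $u$. The radial equations give

$$(\dot\chi_L\psi_R-\dot\psi_L\chi_R)'=-w\,(b\psi_L\psi_R+a\chi_L\chi_R).$$

Integrating, dividing by $\mathcal W$ and taking the real part, we obtain

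$$\partial_\epsilon\ln\Gamma=-2\int wD\,dy,\qquad D={\rm Re}\,\frac{am_Lm_R-b}{m_L+m_R}. \tag{8}$$

The boundary term at each end is $-\dot n/2n+{\rm Re}[\dot m/(m_L+m_R)]$, and it vanishes. Indeed, integrating Eq. (6) from that end gives a Volterra equation in which only the phase $2\int k\,dy$ depends on $\epsilon$. At the horizon, the $\epsilon$-derivative of this phase grows linearly in $|y|$ while $\eta'$ decays exponentially. At infinity, it grows logarithmically while $\eta'=O(y^{-2})$. So $m_{L,R}$ are differentiable in $\epsilon$, and $\dot m\to0$ at their respective ends.

We now bound $D$. Under the barrier $b\le0$, and Lemma 2 gives

$$D=\frac{p_L(a|m_R|^2-b)+p_R(a|m_L|^2-b)}{|m_L+m_R|^2}\ge0 . \tag{9}$$

Outside the barrier, put $z=\zeta_L\zeta_R$. Then $D={\rm Re}\,[ik(1+z)/(1-z)]$. Lemma 1 bounds one factor of $z$, and the other has modulus below one. Therefore

$$|D|\le\frac{2k|z|}{1-|z|^2}\le k\sinh\eta=\begin{cases}U^2/2\omega&\text{(photons)},\\ U&\text{(fermions)}.\end{cases} \tag{10}$$

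### B. Evaporation spectra

The emission rates per unit energy for photons and for one massless Dirac species are [18]

$$Q_\gamma=\frac1\pi\sum_{l\ge1}\frac{(2l+1)\Gamma_l}{e^{\beta\omega}-1},\qquad Q_e=\frac2\pi\sum_{j\ge1/2}\frac{(2j+1)\Gamma_j}{e^{\beta\omega}+1}.$$

The corresponding powers are $P_i=\int\omega Q_i\,d\omega$.

**Theorem 1 (monotonicity).** Consider two black holes with the same $M$, admissible functions $N_1,N_2$, and inverse temperatures $\beta_1<\beta_2$. Suppose that, for $\alpha=1$ or $2$,

$$0\le\ln(N_1/N_2)\le u^\alpha\ln(\beta_2/\beta_1). \tag{11}$$

Then for every $\omega>0$, and separately in every angular mode,

$$\frac{Q_\gamma^{(2)}}{Q_\gamma^{(1)}}\le\frac{T_2}{T_1}\,e^{-(\frac12-c_\alpha)(\beta_2-\beta_1)\omega},\qquad \frac{Q_e^{(2)}}{Q_e^{(1)}}\le e^{-(\beta_2-\beta_1)\omega/50}, \tag{12}$$

where $c_\alpha=27/[16\pi(\alpha+1)]$. This applies to any two SV holes ($c_2\simeq0.18$) and any two DR holes ($c_1\simeq0.27$) with $0\le\ell_1<\ell_2<2M$.

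*Proof.* For SV and DR, $\ln[(1-s_1u^\alpha)/(1-s_2u^\alpha)]$ is convex in $u^\alpha$ and vanishes at $u=0$. This gives Eq. (11).

Along the family $N_\epsilon$ we have $w\le u^\alpha\,\partial_\epsilon\ln\beta$ and $N\ge\delta$. Put $x=\omega/\lambda$, so that $\beta\omega=4\pi\lambda x/\delta$. By Eq. (9), only the region $W<x$ can increase $\Gamma$.

*Photons.* Equations (1), (8) and (10) give

$$\frac{d\ln\Gamma}{d\ln\beta}\le\beta\omega\,\frac{F}{4\pi x^2},\qquad F=\int_{W<x}u^\alpha du .$$

For $x<W_c$, let $u_-<2/3<u_+$ be the roots of $W=x$. Then

$$\frac{dF}{d(x^2)}=\frac{u_-^{\alpha-1}}{2-3u_-}+\frac{u_+^{\alpha-1}}{3u_+-2},$$

and both terms increase with $x$. So $F$ is convex in $x^2$ up to $x^2=4/27$, where it reaches its final value $1/(\alpha+1)$. It follows that $F/x^2\le27/[4(\alpha+1)]$ for all $x$, that is,

$$\frac{d\ln\Gamma}{d\ln\beta}\le c_\alpha\beta\omega .$$

The thermal factor contributes $-\beta\omega/(1-e^{-\beta\omega})\le-1-\beta\omega/2$. Integrating the sum from $\beta_1$ to $\beta_2$ proves the first inequality.

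*Fermions.* The same steps, with $u^\alpha\le u$ and $\beta\omega\ge4\pi x$, give

$$\frac{d}{d\ln\beta}\ln\frac{\Gamma}{e^{\beta\omega}+1}\le-\beta\omega\left[\frac1{1+e^{-4\pi x}}-\frac{G}{2\pi x}\right],\qquad G=\int_{W<x}\frac{du}{\sqrt{1-u}} .$$

For $x\le W_c$ we have $G=2\xi_1+2\xi_2$, where $\xi_1=\sqrt{1-u_+}$ and $\xi_2=1-\sqrt{1-u_-}$. These solve

$$\xi_1=\frac{x}{1-\xi_1^2},\qquad \xi_2=\frac{x}{(1-\xi_2)(2-\xi_2)} .$$

By Lagrange inversion, $G=3x+\dots$ is a power series with nonnegative coefficients, convergent up to the branch point $x=W_c$. Hence $G/x$ is convex and the square bracket is concave on $(0,W_c]$.

At $x\to0$ the bracket equals $\tfrac12-\tfrac3{2\pi}>0.022$. At $x=W_c$, where $G=2$, it exceeds $0.16$. Beyond $W_c$ it increases. It is therefore always larger than $1/50$, and integration proves the second inequality. ∎

Theorem 1 applies for arbitrarily small $\ell$. Close to extremality, tunnelling gives a much stronger suppression.

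**Theorem 2 (closed-form bound).** For every photon and massless fermion mode and every $\omega>0$,

$$\Gamma\le4\,e^{-2\lambda\mathcal A}\,e^{4\beta\omega/5},\qquad \mathcal A=\begin{cases}(1+\sqrt2)\ln(1/\delta)+0.89&\text{SV},\ \delta\le0.1,\\ 3\ln(1/\delta)+0.47&\text{DR},\ \delta\le0.1,\\ 1.57&\text{PK, any }\ell.\end{cases} \tag{13}$$

*Proof.* Let $I=\int_{U>\omega}\sqrt{U^2-\omega^2}\,dy$. Under the barrier, Eq. (7) and the arithmetic-geometric mean inequality give

$$X'\ge2\sqrt{U^2-\omega^2}\,\sqrt{1+X^2}$$

for $X=p_L/n_L$. Since $X(y_1)\ge0$, we get $X(y_2)\ge\sinh2I$. Evaluate Eq. (5) at $y_2$, where $p_R\ge0$:

$$\Gamma\le\frac{4n_Ln_R}{|m_L|^2+n_R^2}\le\frac{2}{\sqrt{1+X^2}}\le4e^{-2I}.$$

The final bound holds trivially above the barrier, where $I=0$. Appendix A shows that $I\ge\lambda\mathcal A-2\beta\omega/5$. ∎

Summing Eq. (13) over modes gives

$$Q_\gamma\le K\,\frac{e^{4\beta\omega/5}}{e^{\beta\omega}-1},\qquad Q_e\le\frac{4\,e^{-\beta\omega/5}}{\pi\sinh^2\mathcal A}, \tag{14}$$

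where any $K\ge\frac4\pi\sum_l(2l+1)e^{-2\sqrt{l(l+1)}\mathcal A}$ may be used. We take

$$K=0.31\,\delta^{4+2\sqrt2}\ \ ({\rm SV}),\qquad 1.02\,\delta^{6\sqrt2}\ \ ({\rm DR}),\qquad 0.049\ \ ({\rm PK}).$$

Using $x/(1-e^{-x})\le1+x$, we find $P_\gamma\le30KT^2$ and $P_e\le100T^2/(\pi\sinh^2\mathcal A)$. Hence

$$\frac{P_\gamma+P_e}{T_{\rm Sch}^2}\le22\,\delta^{4+2\sqrt2}\ \ ({\rm SV}),\qquad 50\,\delta^8\ \ ({\rm DR}),\qquad 7.5\,\delta^2\ \ ({\rm PK}). \tag{15}$$

The exponents in Eq. (15) are optimal, as the next result shows.

**Theorem 3 (sharp exponents).** As $\delta\to0$, each quantity below is bounded above and below by positive constants times the stated power.

| | SV | DR | PK |
|---|---|---|---|
| $M^2P_\gamma$ | $\delta^{5+\sqrt{17}}$ | $\delta^{5+\sqrt{33}}$ | $\delta^2$ |
| $M^2P_e$ | $\delta^{4+2\sqrt2}$ | $\delta^8$ | $\delta^2$ |

The proof is in Appendix B. The SV and DR exponents are those suggested by the $AdS_2$ indices of Ref. [8] with throat radius $2/\sqrt\alpha$. Here they are established at nonzero temperature, for the sum over all modes.

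### C. Evaporation constraints

We first adopt the set-up of Refs. [1,3]: a monochromatic, quasi-static population, of which only primary photons are counted. Its extragalactic intensity is

$$\mathcal I(E)=\frac{f_{\rm pbh}\,\rho_{\rm dm}}{4\pi M}\,E\int_0^{z_\star}\frac{dz}{H(z)}\,Q_\gamma\big((1+z)E\big).$$

Since $H\ge H_0$,

$$E\,\mathcal I(E)\le\frac{f_{\rm pbh}\,\rho_{\rm dm}}{4\pi MH_0}\,E\int_E^\infty Q_\gamma\,d\omega . \tag{16}$$

By Eq. (14), the factor $E\int_E^\infty Q_\gamma\,d\omega$ is at most

$$5KT^2\max_{x\ge0}\,(1+x)e^{-x/5}=25e^{-4/5}KT^2 .$$

Take $\Omega_{\rm dm}h^2=0.12$ and $H_0=67.4$ km/s/Mpc, and write $M_{17}=M/10^{17}$ g, so that $T_{\rm Sch}=105.7\,{\rm keV}/M_{17}$. Then, at all energies,

$$E\,\mathcal I(E)\le4.7\times10^3\,f_{\rm pbh}\,K\delta^2M_{17}^{-3}\ \ {\rm keV\,cm^{-2}s^{-1}sr^{-1}}. \tag{17}$$

Let $J$ be a lower bound on the measured $E\,\mathcal I(E)$. We use the round value $J_0=0.5\ {\rm keV\,cm^{-2}s^{-1}sr^{-1}}$, which lies below the HEAO-1, COMPTEL and EGRET data [19] in the range used in Ref. [3]. Equation (17) shows that $f_{\rm pbh}=1$ is allowed for every $M\ge M_\gamma$, where

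$$M_\gamma=\left(\frac{J_0}{J}\right)^{1/3}\times\begin{cases}1.5\times10^{18}\,{\rm g}\ \ \delta^{(6+2\sqrt2)/3}&\text{SV},\\ 2.2\times10^{18}\,{\rm g}\ \ \delta^{(2+6\sqrt2)/3}&\text{DR},\\ 7.8\times10^{17}\,{\rm g}\ \ \delta^{2/3}&\text{PK}.\end{cases} \tag{18}$$

Theorem 3 shows that primary photons are not the whole story: near extremality, SV and DR holes radiate mostly fermions. We therefore also bound the total photon and $e^\pm$ power, which includes any secondary photons that the $e^\pm$ produce. We treat electrons in the usual approximation, with massless greybody factors and a threshold at $\omega=m_e$. The threshold only lowers $P_e$.

Using $T_{\rm Sch}^2/M=3.03\times10^{-25}M_{17}^{-3}\,{\rm s}^{-1}$ in Eq. (15), we find that $(P_\gamma+P_e)/M\le1/\tau$ for every $M\ge M_{\rm em}$, where

$$M_{\rm em}=\left(\frac{\tau}{10^{28}\,{\rm s}}\right)^{1/3}\times\begin{cases}4.1\times10^{18}\,{\rm g}\ \ \delta^{(4+2\sqrt2)/3}&\text{SV},\\ 5.4\times10^{18}\,{\rm g}\ \ \delta^{8/3}&\text{DR},\\ 2.9\times10^{18}\,{\rm g}\ \ \delta^{2/3}&\text{PK}.\end{cases} \tag{19}$$

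The value $\tau=10^{28}$ s is a benchmark, not a fit. For comparison, limits on the lifetime of DM decaying to $e^\pm$ are of order $10^{25}$ s from the CMB and $10^{27}$ s from Voyager [20]. Equations (18) and (19) require $\delta\le0.1$ for SV and DR.

## IV. Results

Our first result needs no data. Consider any limit obtained by requiring that a nonnegative linear functional of $Q_\gamma$ and $Q_e$, multiplied by $f_{\rm pbh}$, stay below an observed value. This covers the extragalactic and Galactic photon limits, and the positron, neutrino and linearized CMB limits in the approximation above. It also covers any mass function with a common value of $\ell/r_H$.

By Theorem 1, every such limit weakens monotonically with $\ell$, for SV and DR holes over the whole range $0\le\ell<2M$. A mass that is allowed at one value of $\ell/r_H$ is allowed at all larger values. For primary photons we have the quantitative statement

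$$f^{\max}_{\rm pbh}(M,\ell_2)\ge\frac{T_1}{T_2}\,f^{\max}_{\rm pbh}(M,\ell_1),\qquad \ell_1<\ell_2 .$$

The same holds for the infinite-dimensional class of metrics that satisfy Eq. (11).

The PK metric behaves differently. Appendix B shows that at certain energies its photon rate exceeds the equal-mass Schwarzschild rate by a factor of order at least $\delta^{-3}$ as $\delta\to0$. The mild low-energy enhancement seen in Ref. [3] thus grows without bound, and Theorem 1 has no PK analogue. The PK window still widens, by Eq. (18), but only as $\delta^{2/3}$.

Our second result is the location of the edge. The table evaluates Eqs. (18) and (19) for $J=J_0$ and $\tau=10^{28}$ s, with masses rounded up.

| Metric | $\ell/r_H$ | $\delta$ | $M_\gamma$ (g) | $M_{\rm em}$ (g) | $T$ at $M_{\rm em}$ |
|---|---|---|---|---|---|
| SV | 10 | 0.0995 | $1.7\times10^{15}$ | $2.2\times10^{16}$ | 48 keV |
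| SV | 100 | 0.0100 | $2.0\times10^{12}$ | $1.2\times10^{14}$ | 0.9 MeV |
| DR | 10 | 0.0704 | $2.1\times10^{14}$ | $4.6\times10^{15}$ | 0.16 MeV |
| DR | 30 | 0.0236 | $4.5\times10^{12}$ | $2.5\times10^{14}$ | 1.0 MeV |
| PK | 1000 | 0.0010 | $7.8\times10^{15}$ | $2.9\times10^{16}$ | 0.4 keV |

The column $M_\gamma$ is the one to compare with the $3\times10^{16}$ g of Ref. [3], since it uses the same assumptions. The edge falls by up to four further decades in the table, and Eq. (18) continues to fall as $\delta\to0$.

For SV and DR, $M_{\rm em}$ is the more physical figure. At the listed temperatures, muons and hadrons are negligible. The fractional mass loss to photons, electrons and neutrinos over the age of the Universe is below $10^{-9}$, which is consistent with the quasi-static treatment. By Theorem 3, the powers of $\delta$ in Eq. (19) cannot be improved for photons together with one massless Dirac field.

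The prefactors are conservative. For SV with $\ell=1.99M$, Eq. (14) gives $M^2P_\gamma\lesssim2\times10^{-11}$, whereas Ref. [6] finds $7.9\times10^{-15}$ numerically. This gap corresponds to about one decade in mass. Theorem 1 lets us exploit such a computation, because the value at $\ell=1.99M$ bounds the power at every larger $\ell$. Inserting it in Eq. (16), with $E\int_E^\infty Q_\gamma\,d\omega\le P_\gamma$, puts the primary-photon edge below $1.7\times10^{14}$ g for all $1.99M\le\ell<2M$.

Some caveats apply. The lowest masses need holes close to extremality: $\ell/r_H=100$ means $\ell/2M\simeq0.99995$ for SV. We do not address how such holes form. As in Ref. [3], we assume minimally coupled test fields at the Hawking temperature. Scalar and graviton emission are not covered, so Eq. (19) should not be used as a complete constraint at temperatures well above an MeV. We have not revisited non-evaporation limits.

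## V. Conclusions

For the SV and DR space-times, we have shown that increasing the regularizing parameter lowers the emission of photons and massless fermions in every mode and at every energy. The weakening of the evaporation limits, previously found at sample parameter values, therefore holds throughout the black hole range and does not depend on the data used. For PK the pointwise statement is false, and we have not proved that its limits are monotonic at moderate $\ell$.

For all three metrics we obtained explicit upper bounds on the lower edge of the asteroid mass window, together with the exact near-extremal exponents of the emitted power. For SV and DR, the window reaches about $10^{14}$ g under our benchmark for the combined photon and $e^\pm$ power. Natural next steps are to include the electron mass exactly and to extend the analysis to rotating metrics.

## Appendix A: Lower bounds on the tunnelling integral

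We use $\sqrt{(U^2-\omega^2)_+}\ge U-\omega$. If $d\tilde y$ is any positive measure with $d\tilde y\le|dy|$, then on any interval

$$I\ge\lambda\int W\,d\tilde y-\omega\int d\tilde y . \tag{A1}$$

### 1. Simpson-Visser and D'Ambrosio-Rovelli

Let $v=1-u$ and $\delta\le0.1$. Define $d\tilde y$ by replacing $N$ with $1$ for $u<1/2$, and with $\sqrt{\delta^2+\alpha v}$ for $u>1/2$. Both are upper bounds on $N$. Take the interval from $u=\delta/2$ to $v=v_a=(8\delta/15)^2/\alpha$.

For the part with $u<1/2$, using $(1-u)^{-1/2}\ge1+u/2$,

$$\int W\,d\tilde y\ge\ln\frac1\delta+0.225,\qquad \int d\tilde y\le\frac2\delta-2+\ln\frac2\delta .$$

For the remaining part, use $1/(1-v)=1+v/(1-v)$:

$$\int W\,d\tilde y=\int_{v_a}^{1/2}\frac{dv}{(1-v)\sqrt{v(\delta^2+\alpha v)}}\ge\frac2{\sqrt\alpha}\left[\ln\frac{\sqrt{2\alpha}}\delta-\ln\frac53\right]+\frac{\ln1.9}{\sqrt{1.2\,\alpha}} .$$

The first term uses ${\rm arsinh}\,x\ge\ln2x$ and ${\rm arsinh}(8/15)=\ln(5/3)$. The second keeps only $v\ge0.05$, where $\delta^2\le0.2\,\alpha v$.

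For the length of this part, split

$$\frac1{v(1-v)^2}=\frac1v+\frac{2-v}{(1-v)^2}$$

and use

$$\int_{v_a}^\infty\frac{dv}{v\sqrt{\delta^2+\alpha v}}=\frac{2\ln4}\delta,\qquad \int_{1/2}^\infty\frac{dv}{v\sqrt{\delta^2+\alpha v}}\ge\frac{2.8}{\sqrt\alpha},$$

$$\int_0^{1/2}\frac{(2-v)\,dv}{(1-v)^2\sqrt v}=\sqrt2+3\,{\rm artanh}\frac1{\sqrt2}<4.06 .$$

The length is therefore at most $(2\ln4)/\delta+1.26$.

Adding the two parts gives $\int W\,d\tilde y\ge\mathcal A$, with $\mathcal A$ as in Eq. (13), and

$$\int d\tilde y\le\frac2\delta\left[1+\ln4+\frac\delta2\left(\ln\frac2\delta-0.74\right)\right]\le\frac5\delta<\frac{2\beta}5 .$$

### 2. Peltola-Kunstatter

Put $\theta=\theta_Hu$, $B=\theta_H/\sin\theta_H\le\pi/2$ and $W_S=u\sqrt{1-u}$. Since $u\sin\theta_H\le\sin(\theta_Hu)\le\theta_Hu$, Eq. (2) gives

$$W_S\le W\le B^{3/2}W_S . \tag{A2}$$

Hence

$$I=\int\sqrt{(\lambda^2-\omega^2/W^2)_+}\ \frac{B\,du}{W}\ge\sqrt{\frac2\pi}\,I_S ,$$

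where $I_S$ is the tunnelling integral of a Schwarzschild hole of unit radius. Apply Eq. (A1) to $I_S$ on $1/4\le u\le9/10$, where

$$\int W_S\,dy=2\,{\rm artanh}\frac{\sqrt3}2-2\,{\rm artanh}\frac1{\sqrt{10}}>1.979,\qquad \int dy=\frac{26}9+\ln27<6.19 .$$

We obtain $I\ge1.57\lambda-4.94\,\omega$, and $4.94<2\beta/5$.

## Appendix B: Near-extremal behaviour

Below, $c$, $C$ and all $O(\cdot)$ terms are independent of $\delta$ and $\omega$. We keep the notation $v=1-u$.

### 1. Photons in the SV and DR space-times

By Theorem 2, the modes $l\ge2$ contribute $O(\delta^{2+2\sqrt6(1+2/\sqrt\alpha)})$ to the power, which is negligible. Frequencies above any fixed $\omega_0$ are exponentially suppressed. It remains to treat $l=1$ at small $\omega$, where

$$p'=2W^2-\omega^2+n^2-p^2,\qquad n_L=\omega\exp\left(-2\int_{-\infty}^y p_L\,dy\right).$$

Let $R=1/W$ and

$$t=|R'|=\frac{N|2-3u|}{2\sqrt v}.$$

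Let $g(t)$ be the positive root of $g^2+tg=2$. It decreases with $t$, and $g(1)=1$. Set

$$t_0=\frac{\sqrt\alpha}2,\qquad g_0=g(t_0),\qquad d=\frac{g_0}{t_0}=\frac{\sqrt{1+32/\alpha}-1}2 .$$

*Upper bound.* On the inner wing, $N^2\le\delta^2+\alpha v$ gives $t\le t_0+\kappa R$, with $\kappa=\delta/2$. Let $\mu=\kappa+\omega$ and $\varphi=g_0W-\mu$. Where $\varphi\ge0$,

$$\varphi'+\varphi^2-2W^2+\omega^2\le-g_0W(2\mu-\kappa)+\mu^2+\omega^2\le-\kappa\omega\le0 .$$

So $\varphi$ is a subsolution. Since $p_L\ge0$ where $\varphi=0$, we have $p_L\ge\max(\varphi,0)$. Integrating up to the peak,

$$\int p_L\,dy\ge\int_{1/W_c}^{g_0/\mu}\left(\frac{g_0}R-\mu\right)\frac{dR}{t_0+\kappa R}\ge d\ln\frac1\mu-C .$$

On the outer wing $t\le1$. The same argument, with $t_0\to1$ and $\kappa\to0$, gives $p_R\ge W-\omega$ and $n_R\le C\omega^3$ at the peak. There $p_L+p_R\ge c$. Equation (5) then yields

$$\Gamma_1\le C\omega^4(\omega+\kappa)^{2d},\qquad P_\gamma\le C\delta^{6+2d}.$$

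*Lower bound.* Take $T\le\omega\le2T$. Lemma 2 gives $n_L\le\omega$, so $p_L'\le2W^2-p_L^2$. On both wings $t$ decreases towards the peak, which implies $(gW)'\ge2W^2-(gW)^2$ in that direction. Thus $p_L\le g(t)W$ on the inner wing, and likewise $p_R\le g(t)W$ on the outer wing. We integrate these bounds over three regions.

- For $v<\delta^2$, the bound $g\le2/t$ gives $gW|dy|\le C\,dv/\delta^2$. This contributes $O(1)$.
- For $\delta^2<v<1/3$, we have $N^2\ge\alpha v(1-v)^2$ and $t\ge t_0-O(v)$. So $gW|dy|\le[g_0/(\sqrt\alpha\,v)+O(1)]\,dv$, which contributes $d\ln(1/\delta)+O(1)$.
- For $\omega/2<u<2/3$, we have $gW|dy|\le[1/u+O(1)]\,du$, which contributes $\ln(1/\omega)+O(1)$.

At $u=\omega/2$, Lemma 1 gives $n_R\ge k^2/\omega\ge\omega/2$. At the peak we therefore have $n_L\ge c\,\omega\delta^{2d}$, $n_R\ge c\,\omega^3$ and $|m_L+m_R|\le C$. Hence $\Gamma_1\ge c\,\delta^{4+2d}$ and $P_\gamma\ge c\,\delta^{6+2d}$.

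The exponent $6+2d=5+\sqrt{1+32/\alpha}$ is the one stated in Theorem 3.

### 2. Fermions in the SV and DR space-times

The upper bounds follow from Eq. (15). For the lower bounds, take $\lambda=1$ and $T\le\omega\le2T$. The variable $\zeta_0=(m_L-i)/(m_L+i)$ obeys

$$\zeta_0'=-2i\omega\zeta_0-iU(1+\zeta_0^2),$$

so ${\rm artanh}|\zeta_0|\le\int_{-\infty}^yW\,dy$. At $u=\omega/2$, Lemma 1 confines $m_R$ to a fixed compact subset of the upper half-plane. Equation (5) then gives

$$\Gamma\ge c\,(1-|\zeta_0|^2)\ge c\exp\left(-2\int W\,dy\right).$$

Splitting the integral into the same three regions gives

$$\int W\,dy\le\left(1+\frac2{\sqrt\alpha}\right)\ln\frac1\delta+C .$$

Hence $P_e\ge c\,\delta^{4+4/\sqrt\alpha}$.

### 3. Peltola-Kunstatter

The upper bounds again follow from Eq. (15). By Eq. (A2), $W_c$ is bounded uniformly in $\ell$. So there is a fixed frequency interval on which $U\le\omega/2$ everywhere for the lowest modes. On this interval, Lemma 1 and Eq. (5) give $\Gamma\ge c$.

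Since $\beta=4\pi$, it follows that $Q_\gamma,Q_e\ge c$ there. Thus $P_\gamma,P_e\ge c/\rho_H^2=c\,\delta^2/4M^2$, which completes the proof of Theorem 3.

On the same interval $M\omega=O(\delta)$. The equal-mass Schwarzschild photon rate is then $O(\delta^3)$, because its dominant greybody factor scales as $(M\omega)^4$ at low frequency [18]. This proves the enhancement stated in Sec. IV.
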